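# The structure of $k$-symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tori of the Kuga–Satake construction carry $k$-symplectic structures. Kurnosov, Soldatenkov and Verbitsky asked what geometry is defined by such a structure on a manifold. We answer this question for structures of hyperkähler type, the type which occurs on tori in generic hyperkähler manifolds. For $k\ge 4$ the manifold is foliated by special Kähler manifolds, and it is flat if it is complete. For $k=5$ it is locally a product of explicit spaces attached to real cubic polynomials. For $k\ge 6$ it is always flat. In arbitrary signature we prove that a structure with $k\geq 5$ is determined by its 2-jet, and we construct compact non-flat examples for every $k\ge4$.

**Contents**

1. Introduction
2. Clifford systems on hypersymplectic manifolds
3. Manifolds of hyperkähler type
4. Classification of 5-symplectic manifolds
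5. Compact examples

## 1. Introduction

### 1.1. Kuga–Satake tori and $k$-symplectic geometry

The notion of a $k$-symplectic space comes from [SV], where it describes the first homology of a torus contained in a generic hyperkähler manifold $Y$, with $k=b_2(Y)$. In [KSV] these spaces are used to extend the Kuga–Satake embedding from $H^2(Y)$ to the whole cohomology of $Y$.

**Definition 1.1:** Let $(H,q)$ be a non-degenerate real quadratic space of dimension $k\ge3$. A **$k$-symplectic manifold** is a connected manifold $M$ of dimension $4n$ with closed 2-forms $\omega_x$ depending linearly on $x\in H$ and satisfying the following rank condition. For non-zero $x\in H_{\mathbb C}$, the form $\omega_x$ has rank $4n$ everywhere if $q(x)\ne0$, and rank $2n$ everywhere if $q(x)=0$. We call $M$ **flat** if all the forms have constant coefficients in suitable local coordinates.

Note that the quadric of degenerate forms is the same at all points of $M$.

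For $k=3$ one gets pseudo-hyperkähler and hypersymplectic manifolds. They have a torsion-free connection preserving the three forms ([Hi1], [Hi2], [JV]). The tori in [SV] and [KSV] are flat. The geometry for general $k$ is left as an open problem in [KSV, Section 1.1], which also suggests that there may be higher analogues of hyperkähler reduction.

The structures induced on tori in generic hyperkähler manifolds have the following positivity property.

**Definition 1.2:** A $k$-symplectic manifold is **of hyperkähler type** if $q$ has signature $(3,k-3)$ and some orthonormal positive triple in $H$ gives the Kähler forms of a positive definite hyperkähler metric $g$.

### 1.2. Main results

We begin with two families of examples.

**Example 1.3:** A *special Kähler manifold* is a Kähler manifold $(N,I)$ with a flat torsion-free symplectic connection $\nabla$ such that $d^\nabla I=0$. Its cotangent bundle is hyperkähler ([CFG], [F]). One of the Kähler forms is the sum of a horizontal and a vertical form, and both are constant in flat coordinates. Their difference is a fourth closed form, and $T^*N$ is 4-symplectic of hyperkähler type.

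**Example 1.4:** Let $P$ be a polynomial of degree at most three on $\mathbb R^n$, with Hessian $G(z)$ and third derivatives $c_{ijl}$. Let $M_P$ be the set of $(z,a,b,w)\in(\mathbb R^n)^4$ where $G(z)$ is positive definite. Put
$$\vartheta_i=dw_i-\sum_{j,l} c_{ijl}\,a_j\,db_l,\qquad e^0=G^{-1}\vartheta,\quad e^1=da,\quad e^2=db,\quad e^3=dz,$$
and $\omega^{\alpha\beta}=\sum G_{ij}\,e^\alpha_i\wedge e^\beta_j$. By the symmetry of $c$, the forms
$$\omega^{01},\quad\omega^{02},\quad\omega^{23},\quad\omega^{31},\quad\omega^{03}+\omega^{12}$$
are closed. They define a 5-symplectic structure of hyperkähler type, with metric $\sum_\alpha G(e^\alpha,e^\alpha)$. This metric is known: it is the result of the rigid r-map followed by the rigid c-map ([CMMS], [CFG]).

Let $S=\mathbb R^4$ with the symplectic form $\Omega=e^0\wedge e^3-e^1\wedge e^2$. In this example $H=\{x\in\Lambda^2S^*: x\wedge\Omega=0\}$. For $\gamma\in\mathrm{Sp}(S)$, let $M_P^\gamma$ be the same manifold with the forms $x\mapsto\omega_{\gamma x}$. Products of such manifolds, with the sums of the forms, are again 5-symplectic of hyperkähler type.

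**Theorem 1.5:** Let $M$ be a $k$-symplectic manifold of hyperkähler type.

1. Let $k\ge4$. For every non-zero $x\in H$ with $q(x)=0$, the leaves of $\ker\omega_x$ are special Kähler. If $g$ is complete, then $M$ is flat.
2. Let $k=5$. Near every point, $M$ is isomorphic to an open subset of a product $M_{P_1}^{\gamma_1}\times\dots\times M_{P_r}^{\gamma_r}$.
3. Let $k\ge6$. Then $M$ is flat.

Parts 2 and 3 are local. In particular, neither reduction nor any other construction can produce a non-flat example of hyperkähler type with $k\ge6$. The bound is sharp: on a flat $M_P$ the form $\omega^{03}-\omega^{12}$ would be closed, and this happens only for $c=0$.

Without positivity the situation is different.

**Theorem 1.6:** Let $(H,q)$ have any signature.

1. For $k\ge4$, a $k$-symplectic manifold has a torsion-free connection preserving all $\omega_x$ if and only if it is flat.
2. For $k\ge5$, two $k$-symplectic structures with the same 2-jet at a point are isomorphic near this point.
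3. For $k\ge4$, there is a compact non-flat $k$-symplectic manifold with the given $(H,q)$.

Part 2 fails for $k=4$ and jets of any order, since Example 1.3 depends locally on an arbitrary holomorphic prepotential.

Some special cases were known. Parallel Clifford structures were classified by Moroianu and Semmelmann [MS], and Theorem 1.6(1) is a variant of their flatness result. Our forms are closed but not parallel, and the work lies in controlling their derivatives. On a manifold of hyperkähler type the additional forms are almost Kähler structures for a Ricci-flat metric. Flatness in the compact case therefore follows from Sekigawa's theorem [Se]. Non-integrable local examples in dimension four go back to [NP]; see also [ACG]. For the complete case we use Lu's theorem on special Kähler manifolds [Lu]. Our results are differential-geometric and do not address the algebraicity of the Kuga–Satake embedding.

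## 2. Clifford systems on hypersymplectic manifolds

### 2.1. Spinor notation

Let $x,y\in H_{\mathbb C}$ be orthogonal and non-isotropic. The pencil $\omega_y-\lambda\omega_x$ has two members with $2n$-dimensional kernel, so
$$(\omega_x^{-1}\omega_y)^2=-q(y)/q(x).$$
Hence the operators $\omega_x^{-1}\omega_y$, for $y\in x^\perp$, satisfy the Clifford relations.

Choose an orthogonal decomposition $H=H_3\oplus H'$ with $\dim H_3=3$. For a manifold of hyperkähler type, $H_3$ is always spanned by the given triple. The forms in $H_3$ define a pseudo-hyperkähler or hypersymplectic metric $g$. We use the following standard facts ([Hi1], [Hi2], [Sa]).

Locally $T_{\mathbb C}M=E\otimes\Sigma$, where $(E,\varepsilon)$ is a symplectic bundle of rank $2n$ and $(\Sigma,\langle\,,\rangle)$ is a fixed symplectic plane. The metric is $g=\varepsilon\otimes\langle\,,\rangle$, and the forms of $H_3$ span $\varepsilon\otimes \mathrm{Sym}^2\Sigma^*$. By Hitchin's lemma, which is a pointwise statement, these forms are parallel because they are closed. So the Levi-Civita connection $\nabla$ comes from a symplectic connection on $E$.

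The curvature of $E$ on the pair $(a\otimes h,b\otimes h')$ is $\langle h,h'\rangle R_{ab}$. The tensor $R(a,b,c,d)=\varepsilon(R_{ab}c,d)$ is totally symmetric. For fixed $h$, the tensor $(\nabla_{a\otimes h}R)(b,c,d,e)$ is also totally symmetric.

For $x\in H'_{\mathbb C}$ write $\omega_x=g(X\cdot,\cdot)$. By the Clifford relations, $X$ commutes with $\operatorname{End}\Sigma$, so $X\in\mathfrak{sp}(E)$, and $X^2$ is a fixed non-zero multiple of $q(x)$. We call $x$ a **unit** if $X^2=1$. A unit splits $E$ into Lagrangian eigenbundles $E^+\oplus E^-$, and so defines a bigrading on polynomials on $E$.

Put
$$\Psi^x_h(a,b)=(\nabla_{a\otimes h}X)b,\qquad \psi^x_h(a,b,c)=\varepsilon(\Psi_h^x(a,b),c).$$

**Lemma 2.1:** The tensor $\psi^x_h$ is totally symmetric. If $x$ is a unit, it has components of bidegrees $(3,0)$ and $(0,3)$ only.

**Proof:** It is symmetric in $b,c$ because $\nabla X$ takes values in $\mathfrak{sp}(E)$. Symmetry in $a,b$ follows from
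$$0=d\omega_x(a\otimes h,b\otimes h,c\otimes h')=\langle h,h'\rangle\big(\psi^x_h(a,b,c)-\psi^x_h(b,a,c)\big).$$
If $X^2=1$, then $\nabla X$ anticommutes with $X$ and exchanges $E^+$ and $E^-$. Since $E^-$ is isotropic, $\psi^x_h(\cdot,E^+,E^-)=0$. ∎

### 2.2. The curvature

**Lemma 2.2:** Let $x$ be a unit, let $\langle h_0,h_1\rangle=1$, and put $\Psi_i=\Psi^x_{h_i}$. For $e\in E^+$ and $f\in E^-$,
$$4R(e,e,f,f)=\varepsilon\big(\Psi_1(f,f),\Psi_0(e,e)\big)-\varepsilon\big(\Psi_0(f,f),\Psi_1(e,e)\big).\tag{2.1}$$

**Proof:** Extend $e,f$ to sections of $E^\pm$. Differentiating $Xe=e$ and $Xf=-f$ gives
$$(\nabla_{a\otimes h}e)^-=\tfrac12\Psi_h(a,e),\qquad(\nabla_{a\otimes h}f)^+=-\tfrac12\Psi_h(a,f).\tag{2.2}$$
By Lemma 2.1, differentiation along $E^+\otimes\Sigma$ preserves $E^-$. Therefore $(R_{ee}f)^+=-(\nabla_vf)^+$, where $v$ is the component of $[e\otimes h_0,e\otimes h_1]$ in $E^-\otimes\Sigma$. By (2.2),
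$$v=\tfrac12\Psi_0(e,e)\otimes h_1-\tfrac12\Psi_1(e,e)\otimes h_0,$$
and so
$$4(R_{ee}f)^+=\Psi_1(\Psi_0(e,e),f)-\Psi_0(\Psi_1(e,e),f).$$
Pair this with $f$ and use the symmetry of $\psi$. ∎

**Proposition 2.3:** Let $k\ge4$. If $\psi=0$, then $M$ is flat.

**Proof:** The curvature preserves $E^+$ and $E^-$. Hence $R$ vanishes whenever two of its arguments lie in the same eigenbundle. Among four eigenvectors there are always two such, so $R=0$. All the forms are parallel, so they are constant in affine coordinates. ∎

This proves Theorem 1.6(1), because a torsion-free connection preserving the forms preserves $g$, and therefore equals $\nabla$.

### 2.3. Finite determinacy

**Lemma 2.4:** Let $\Pi\subset H'_{\mathbb C}$ be a non-degenerate plane. At any point of $M$ the following holds.

(a) A quintic on $E$ whose components of bidegrees $(3,2)$ and $(2,3)$ vanish for all units of $\Pi$ is zero.

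(b) Consider forms $\delta^x$ of degree $d$ on $E$ which depend linearly on $x\in\Pi$ and have only bidegrees $(d,0)$ and $(0,d)$ for each unit $x$. If $d=5$, then $\delta=0$. If $d=3$, such $\delta$ form a space of dimension at most $2\dim\mathrm{Sym}^3\mathbb C^n$.

**Proof:** We can write $E=\mathbb C^2\otimes\mathbb C^n$, with the units acting by $X_z=\begin{pmatrix}0&z\\ z^{-1}&0\end{pmatrix}$. As an $\mathfrak{sl}_2$-module, $\mathrm{Sym}^dE^*$ is a sum of spaces of binary forms of degrees $d,d-2,\dots$. The first of these has multiplicity $\dim\mathrm{Sym}^d\mathbb C^n$. The bigrading is the eigenspace decomposition for $X_z$, so we may treat each summand separately. On binary forms in $\xi,\eta$, the eigenvectors are the monomials in $\xi\pm z\eta$.

(a) The space of solutions is invariant under the diagonal torus, so it is spanned by monomials $\xi^i\eta^{m-i}$, with $m\in\{1,3,5\}$. The two middle coefficients of $(A+B)^i(A-B)^{m-i}$ are $\pm1$ for $m=1$, are $\pm1$ or $\pm3$ for $m=3$, and are $\pm2$ or $\pm10$ for $m=5$. They never vanish, so no monomial is a solution.

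(b) Only summands of degree $d$ contribute. In each of them, the value of $\delta$ on $X_z$ is a combination of $(\xi\pm z\eta)^d$. For $i=0,1$, its coefficient at $\xi^{d-i-2j}\eta^{i+2j}$ is therefore a non-zero constant times $z^{2j}$ times its coefficient at $\xi^{d-i}\eta^i$. By linearity in $x$, all coefficients lie in the span of $z$ and $z^{-1}$. For $d=5$, taking $j=2$ shows that they vanish. For $d=3$, the first two coefficients are multiples of $z^{-1}$ and determine the others. ∎

The next statement implies Theorem 1.6(2).

**Proposition 2.5:** Let $k\ge5$. The germ of $M$ at a point is determined up to isomorphism by the values at this point of the forms $\omega_x$, of $R$, and of $\nabla X$ and $\nabla^2X$ for $x\in H'$.

**Proof:** The pair $(\nabla R,\nabla^3X)$ satisfies an inhomogeneous linear system. Its coefficients depend only on the operators $X$, and its right-hand side is polynomial in $X,\nabla X,\nabla^2X,R$. The equations are:

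- the symmetry of $\nabla R$, and the derivative of (2.1);
- the Ricci identities for $\nabla^3X$;
- the second derivative of the symmetry of $\psi$;
- the third derivative of $X^2=\mathrm{const}$.

Let $(\rho,\delta)$ solve the homogeneous system. The first group of equations and Lemma 2.4(a) give $\rho=0$. By the second group, $\delta$ is then symmetric in the three directions of differentiation. By the third, it is symmetric in its five arguments from $E$, and hence also in its three arguments from $\Sigma$. Setting the latter equal to $h$, we obtain quintics $\delta^x_h$. By the fourth group they satisfy Lemma 2.4(b), so $\delta=0$.

Thus $(\nabla R,\nabla^3X)$ is locally a universal analytic function of $(X,\nabla X,\nabla^2X,R)$. Along a geodesic, the components of the latter tensors in a parallel frame satisfy a universal ordinary differential equation. So they are determined by their initial values. By Cartan's theorem, the map between two such germs defined by normal coordinates is an isometry. It preserves the operators $X$ and the parallel forms of $H_3$. ∎

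## 3. Manifolds of hyperkähler type

In this section and the next one, $M$ is of hyperkähler type, with complex structures $I,J,K$. If $x\in H'$ and $q(x)=-1$, then $X$ is an orthogonal almost complex structure commuting with $I,J,K$.

### 3.1. Special Kähler foliations

Along each leaf of a foliation, the normal bundle $N$ has the flat Bott connection $\nabla^B$. Let $\beta$ be a closed 2-form vanishing on the leaves. Then the $N^*$-valued 1-form $\varphi_\beta(v)=\iota_v\beta$ on a leaf is $\nabla^B$-closed. This is the equation $d\beta(v,v',w)=0$, for $v,v'$ tangent to the leaves and $w$ projectable.

**Proof of Theorem 1.5(1):** After scaling $x$ and rotating the triple, we have $\omega_x=g((I+X)\cdot,\cdot)$ with $X^2=-1$. Its kernel $\mathcal K$ is integrable and $I$-invariant, and $J,K$ exchange $\mathcal K$ and $\mathcal K^\perp$. So a leaf $L$ is Kähler, and it is Lagrangian for $\omega_J$ and $\omega_K$.

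The closed form $\varphi_{\omega_J}$ identifies $TL$ with $N^*$ and turns $\nabla^B$ into a flat torsion-free connection on $L$. The parallel symplectic form on $N^*$ dual to $\omega_x$ becomes a constant multiple of $\omega_I|_L$. Finally, $\varphi_{\omega_K}=-\varphi_{\omega_J}\circ I$ is closed, which means $d^{\nabla^B}I=0$. Thus $L$ is special Kähler.

If $M$ is complete, so is $L$. Lu's theorem [Lu] says that a complete special Kähler manifold is flat. Its scalar curvature is a positive multiple of the squared norm of the difference between the special and the Levi-Civita connections [F]. So the two connections agree, and $\nabla^B$ preserves the complex structure induced by $I$ on $N$.

Use the unit $\sqrt{-1}X$ to define $E^\pm$. For a suitable eigenbasis $h_0,h_1$ of $I$ on $\Sigma$,
$$\mathcal K_{\mathbb C}=E^+\otimes h_0\oplus E^-\otimes h_1,\qquad N_{\mathbb C}=E^+\otimes h_1\oplus E^-\otimes h_0 .$$
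The two summands of $N_{\mathbb C}$ are the eigenspaces of $I$. Let $e,e'$ be sections of $E^+$. By (2.2), the component of $[e\otimes h_0,e'\otimes h_1]$ in $E^-\otimes h_0$ is $-\frac12\Psi_{h_1}(e',e)\otimes h_0$. It must vanish.

Keep $X$ fixed and let $I$ run through all induced complex structures. Then $h_1$ runs through all directions in $\Sigma$, so the $(3,0)$-part of $\psi$ vanishes. The $(0,3)$-part is its conjugate. Proposition 2.3 finishes the proof. ∎

**Corollary 3.1:** A compact $k$-symplectic manifold of hyperkähler type with $k\ge4$ is finitely covered by a torus with constant forms.

**Proof:** Apply Bieberbach's theorem. ∎

### 3.2. Flatness for $k\ge6$

**Proof of Theorem 1.5(3):** Take three orthogonal vectors of square $-1$ in $H'$, with operators $X_1,X_2,X_3$. By Proposition 2.3, it suffices to show that $\psi$ vanishes on their span. We work at one point.

The product $\kappa=X_1X_2X_3$ is a symmetric involution commuting with the $X_i$, and the operators $X_i\kappa$ generate the quaternions. Hence
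$$E=U\otimes F_{\mathbb C},\qquad F=F_+\oplus F_-,\qquad\varepsilon=\langle\,,\rangle\otimes(\,,).$$
Here $U$ is a symplectic plane, $F$ is a Euclidean space, and $F_\pm$ are the eigenspaces of $\kappa$. Complex conjugation on $E\otimes\Sigma$ is the product of quaternionic structures $j$ on $U$ and $\Sigma$ and of conjugation on $F_{\mathbb C}$. We write $pu$ for $p\otimes u$.

The complex span of the $X_i$ is $\mathfrak{sl}(U)\otimes\kappa$. It consists of the operators
$$X_{pp'}=\big(z\mapsto\langle z,p'\rangle p+\langle z,p\rangle p'\big)\otimes\kappa,\qquad p,p'\in U.$$
If $\langle p,p'\rangle=1$, this is a unit, with $E^+=pF_++p'F_-$ and $E^-=p'F_++pF_-$. By Lemma 2.1 and continuity, for all $p,p'$,
$$\psi^{pp'}_h(\,\cdot\,,\;pF_++p'F_-,\;p'F_++pF_-)=0.\tag{3.1}$$

**Step 1:** We show that $\psi$ vanishes on $U\otimes F_+$. Fix $h$ and $u,v,w\in F_+$, and put $\phi^{pp'}(r,s,z)=\psi_h^{pp'}(ru,sv,zw)$. It vanishes when two of its arguments are $p$ and $p'$, in either order. So it is symmetric, and we regard it as a binary cubic.

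The cubic $\phi^{pp}$ has a double root at $p$ and is quadratic in $p$. Hence $\phi^{pp}(z)=\langle p,z\rangle^2l(z)$ for a fixed linear form $l$. Polarizing in $p$ gives $\phi^{pp'}(z)=\langle p,z\rangle\langle p',z\rangle l(z)$. In the basis $p,p'$ this cubic has only mixed terms, and these vanish by (3.1).

**Step 2:** Fix a real vector $u\in F_+$. By Step 1 and (3.1), the vector $\Psi_h^{pp'}(pu,pu)$ lies in $p\otimes (F_-)_{\mathbb C}$. It has bidegree $(3,1)$ in $(p,p')$, and it vanishes for $p'=p$ by (3.1). Therefore
$$\Psi_h^{pp'}(pu,pu)=\langle p,p'\rangle\,p\otimes\nu(h,p)$$
for a bilinear map $\nu\colon\Sigma\times U\to (F_-)_{\mathbb C}$. Since $\nabla$ is real, $\nu(jh,jp)=\overline{\nu(h,p)}$.

The following expression is skew in $h_0,h_1$ and in $p,p'$. So there is a constant $N$ with
$$\big(\nu(h_0,p),\nu(h_1,p')\big)-\big(\nu(h_1,p),\nu(h_0,p')\big)=N\,\langle h_0,h_1\rangle\langle p,p'\rangle.\tag{3.2}$$
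Apply (2.1) to $e=pu$ and $f=p'u$. By homogeneity we obtain, for all $p,p'$,
$$4R(pu,pu,p'u,p'u)=N\langle p,p'\rangle^2.$$
Taking $p'=p$ shows that the quartic $R$ vanishes on $U\otimes u$. As $R$ is totally symmetric, the left-hand side vanishes identically. So $N=0$.

Now put $h_1=jh_0$ and $p'=jp$ in (3.2). Since $F$ is positive definite, we get $|\nu(h_0,p)|^2+|\nu(h_1,p)|^2=0$. Thus $\nu=0$.

**Step 3:** Let $u,v\in F_+$, and let $p,p'$ be a basis of $U$. The bilinear map $(r,s)\mapsto\Psi_h^{pp'}(ru,sv)$ vanishes on $(p,p')$ and $(p',p)$ by (3.1). It vanishes on $(p,p)$ and $(p',p')$ by Step 2, polarized in $u$. So $\psi$ vanishes when two of its arguments lie in $U\otimes F_+$. The same argument applies to $F_-$, and hence $\psi=0$. ∎

## 4. Classification of 5-symplectic manifolds

### 4.1. The canonical connection

Let $k=5$. The operators $I,J,K,X_1,X_2$ generate $\mathbb H\otimes\mathbb H=\operatorname{Mat}(4,\mathbb R)$. Hence $TM=S\otimes F$, where $S=\mathbb R^4$ and $F$ is a Euclidean bundle of rank $n$. The forms are $\omega_x=x\otimes(\,,)$, with $H=\{x\in\Lambda^2S^*:x\wedge\Omega=0\}$ as in Example 1.4. The form $\Omega\otimes(\,,)$ corresponds to $X_1X_2$ and need not be closed. The structure group is $\mathrm O(F)$.

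For $t\in S^*\otimes\mathrm{Sym}^3F^*$ and $s\in S$, let $t_s$ be the corresponding trilinear form. We also regard it as a product $t_s(u,v)\in F$. Define $t^\sharp(u,v)\in S\otimes F$ by $\Omega(t^\sharp(u,v),s)=t_s(u,v)$.

**Lemma 4.1:** There are a unique metric connection $D$ on $F$ and a unique tensor $t$ such that the induced connection on $TM$ has torsion
$$T(su,rv)=r\otimes t_s(u,v)-s\otimes t_r(u,v)+2\Omega(s,r)\,t^\sharp(u,v).\tag{4.1}$$

**Proof:** For any metric connection on $F$ and any $x\in\Lambda^2S^*$, the value of $d\omega_x$ on $a,b,c$ is the cyclic sum of $\omega_x(T(a,b),c)$. Let $\mathcal Z$ be the space of tensors $T$ for which this sum vanishes for all $x\in H$. Let $\mathcal B\subset\mathcal Z$ be the space of skew-symmetrizations of elements of $T^*M\otimes\mathfrak{so}(F)$.

Every $T$ is the skew-symmetrization of a unique $\eta\in T^*M\otimes\mathfrak{so}(TM)$, the difference with the Levi-Civita connection. The tensor $\eta$ determines the derivatives $\nabla\omega_x$. Hitchin's lemma and Lemma 2.1 are pointwise statements. So they attach to each $T\in\mathcal Z$ cubics $\psi_h^x$ as in Lemma 2.4(b). These vanish only if $\eta$ preserves all the forms, that is, only if $T\in\mathcal B$. Since $\dim\Sigma=2$, we get
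$$\dim\mathcal Z/\mathcal B\le4\dim\mathrm{Sym}^3F.$$

For the tensor (4.1), fix the three arguments in $F$, so that $t$ becomes an element of $S^*$. The cyclic sum is then
$$2\,t\wedge x+2\,\Omega\wedge\iota_{t^\sharp}x=2\,\iota_{t^\sharp}(\Omega\wedge x).\tag{4.2}$$
So the tensors (4.1) lie in $\mathcal Z$, and they depend injectively on $t$. They are totally symmetric in their three $F$-indices, whereas elements of $\mathcal B$ have zero symmetrization. Thus they form a complement to $\mathcal B$. ∎

### 4.2. Conics in a family of Lagrangians

The next proposition contains the main obstruction.

**Proposition 4.2:** Let $s,r\in S$ with $\Omega(s,r)=0$. At every point $o\in M$:

(a) $(D_{sw}t_s)(u,u,u)=-3\big(t_s(w,u),t_s(u,u)\big)$;

(b) $\big(t_s(u,v),t_r(w,z)\big)=\big(t_r(u,v),t_s(w,z)\big)$;

(c) if $t_s(o)=0$, then $D_{rw}t_s=0$ at $o$ for all $w$.

**Proof. Step 1:** We construct a family of Lagrangian submanifolds.

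Let $\Lambda\subset S$ be a Lagrangian plane with an area form $\langle\,,\rangle$. The decomposable 2-form with kernel $\Lambda$ lies in $H$, so $\Lambda\otimes F$ is integrable. Let $L$ be the germ of its leaf at $o$. Identify $N^*$ with $\Lambda\otimes F$ by means of $\Omega\otimes(\,,)$. Dualizing the formula $[a,b]=D_ab-D_ba-T(a,b)$, we get for $s,p\in\Lambda$
$$\nabla^B_{sw}(pu)=p\otimes\big(D_{sw}u+t_s(w,u)\big)-2\,s\otimes t_p(w,u).\tag{4.3}$$
This flat connection preserves the symplectic form $\sigma=\langle\,,\rangle\otimes(\,,)$.

For non-zero $p\in\Lambda$, consider the $N^*$-valued 1-form $\varphi_p(sw)=\langle s,p\rangle\,pw$. It equals $\varphi_{\omega_x}$ for $x=\mu\wedge\Omega(p,\cdot)$, where $\mu\in S^*$ extends $\langle\cdot,p\rangle$. Since $\mu(p)=0$, we have $x\in H$. So $\varphi_p$ is closed.

Trivialize $N^*$ by $\nabla^B$, and let $\Phi_p\colon L\to\Lambda\otimes F_o$ be the primitive of $\varphi_p$ vanishing at $o$. It is a homogeneous quadratic polynomial in $p$. Its differential has kernel $p\otimes F$ and Lagrangian image $p\otimes F$. So the image of $\Phi_p$ is a germ of a Lagrangian submanifold $\Gamma_p$.

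A Lagrangian submanifold of a symplectic vector space carries the cubic form $\sigma(\partial_ab,c)$. By (4.3), the cubic form of $\Gamma_p$ on the vectors $pw,pu,pv$ is $-2t_p(w,u,v)$, at every point of $L$.

Along the direction $pw$ the map $\Phi_p$ is constant. Hence $t_p$ is constant on $\nabla^B$-parallel sections $pu$. By (4.3), these satisfy $D_{pw}u=t_p(w,u)$. This proves (a).

**Step 2:** We compare the two affine charts of $\mathbb P(\Lambda)$.

Choose a basis with $\langle p_0,p_1\rangle=1$, and write vectors of $\Lambda\otimes F_o$ as $p_0A+p_1B$. Then
$$\Gamma_{p_0+yp_1}=\{B=yA+\operatorname{grad} f(A,y)\},\qquad \Gamma_{y'p_0+p_1}=\{A=y'B+\operatorname{grad} f'(B,y')\},$$
where $f$ and $f'$ have Taylor series starting in degree three. From now on we work with these series.

Their coefficients are polynomials in $y$ and $y'$ respectively. Indeed, restrict $\Phi_{p_0+yp_1}$ to a submanifold tangent to $p_1\otimes F$. Its $A$-component has polynomial Taylor coefficients and differential $-\mathrm{Id}$ at $o$. So its inverse also has polynomial coefficients. The other chart is treated in the same way.

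The cubic term of $f$ is $c_0+yc_1$, where $c_i(u)$ is a fixed non-zero multiple of $t_{p_i}(u,u,u)$.

For $y'=1/y$ we have $\Gamma_{p_0+yp_1}=y^2\,\Gamma_{y'p_0+p_1}$. In the coordinates $A=ya$, $B=y^2b$, this submanifold has the two descriptions
$$b=a+\operatorname{grad} W(a),\qquad a=b-\operatorname{grad} W'(b),$$
where $W(a)=y^{-3}f(ya,y)$ and $W'(b)=-yf'(b,1/y)$.

Join $W$ and $W'$ by the solution of the Hamilton–Jacobi equation
$$\partial_\tau W=-\tfrac12\{W,W\},\qquad\{\alpha,\beta\}:=(\operatorname{grad}\alpha,\operatorname{grad}\beta).$$
Its characteristics are $a+\tau\operatorname{grad}W(a)$, so the solution equal to $W$ at $\tau=0$ equals $W'$ at $\tau=1$. Let $W_j^i(\tau)$ be the coefficient of $y^i$ in its part of degree $j$. Polynomiality of $f$ and $f'$ gives the boundary conditions
$$W^i_j(0)=0\ \text{ for } i<j-3,\qquad W^i_j(1)=0\ \text{ for } i>1.\tag{4.4}$$

**Step 3:** Both conditions (4.4) apply to $W_6^2$. We compute the resulting constraint.

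Put $n_{ij}=\{c_i,c_j\}$ and $\partial_i=\{c_i,\cdot\}$. In degree four, (4.4) gives
$$W_4^0=-\tfrac\tau2n_{00},\qquad W_4^1=\rho+(\tfrac12-\tau)\,n_{01},\qquad W_4^2=\tfrac{1-\tau}2n_{11}$$
for a real quartic $\rho$, and the other coefficients vanish. In degree five, $W_5^1(0)=0$ and $W_5^2(1)=0$. Hence
$$\int_0^1W_5^1\,d\tau=-\int_0^1(1-\tau)\big(\partial_0W_4^1+\partial_1W_4^0\big)d\tau=-\tfrac12\partial_0\rho+\tfrac1{12}(\partial_1n_{00}-\partial_0n_{01}),$$
$$\int_0^1W_5^2\,d\tau=\int_0^1\tau\big(\partial_0W_4^2+\partial_1W_4^1\big)d\tau=\tfrac12\partial_1\rho+\tfrac1{12}(\partial_0n_{11}-\partial_1n_{01}).$$
In degree six we obtain
$$\begin{aligned}0&=\int_0^1\Big(\tfrac12\{W_4^1,W_4^1\}+\{W_4^0,W_4^2\}+\partial_0W_5^2+\partial_1W_5^1\Big)d\tau\\
&=\tfrac12\{\rho,\rho\}+\tfrac12[\partial_0,\partial_1]\rho+\tfrac1{24}\big(\{n_{01},n_{01}\}-\{n_{00},n_{11}\}\big)\\
&\qquad+\tfrac1{12}\big(\partial_0^2n_{11}+\partial_1^2n_{00}-(\partial_0\partial_1+\partial_1\partial_0)n_{01}\big).\end{aligned}\tag{4.5}$$

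Let $v_i=\operatorname{grad} c_i$. Put
$$\alpha=c_0''v_1,\quad \beta=c_1''v_0,\quad m=(c_0''v_0,c_1''v_1),\quad l=c_0'''(v_0,v_1,v_1)+c_1'''(v_0,v_0,v_1).$$
Then $[\partial_0,\partial_1]$ is the vector field $\beta-\alpha$. The Leibniz rule gives
$$\{n_{01},n_{01}\}=|\alpha+\beta|^2,\qquad\{n_{00},n_{11}\}=4m,$$
$$\partial_0^2n_{11}+\partial_1^2n_{00}=2l+4m+2|\alpha|^2+2|\beta|^2,$$
$$(\partial_0\partial_1+\partial_1\partial_0)n_{01}=2l+2m+|\alpha|^2+|\beta|^2+4(\alpha,\beta).$$
The last two terms of (4.5) therefore add up to $\frac18|\beta-\alpha|^2$, and (4.5) becomes
$$\tfrac12\,\big|\operatorname{grad}\rho+\tfrac12(\beta-\alpha)\big|^2=0 .$$

Since $F$ is positive definite, $2\operatorname{grad}\rho=\alpha-\beta$. Pair this with the position vector $u$. By Euler's formula, $(\alpha,u)=2(v_0,v_1)=(\beta,u)$. So $\rho=0$, and then $\alpha=\beta$.

**Step 4:** Let $Q(u,v;w,z)$ be the difference of the two sides of (b), for $s=p_0$ and $r=p_1$. It is symmetric in each pair of arguments, and it changes sign when the pairs are exchanged. The equality $\alpha=\beta$ says that $Q(u,v;u,u)=0$. Differentiating this in $u$ along $v$ gives $Q(v,v;u,u)=0$. So $Q=0$, which proves (b).

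For (c), take $p_1=s$ and $\Lambda\ni r$. Then $c_1=0$, so $W_3^1=0$ and $W_4^1=\rho=0$. The coefficient of $y$ in $W'$ is $-f'(\cdot,0)$. Hence $f'(\cdot,0)$ has no terms of degree less than five. The cubic form of $\Gamma_s$ therefore vanishes at the origin together with its first derivatives. So does $t_s$ along $L$. ∎

### 4.3. Splitting of the torsion

We call a symmetric trilinear form $C$ *non-degenerate* if $C(v,\cdot,\cdot)\neq0$ for all $v\ne0$.

**Lemma 4.3:** At each point there is an orthogonal decomposition $F=F_0\oplus F_1\oplus\dots\oplus F_m$ such that
$$t=\sum_{j\ge1}\lambda_j\otimes C_j.$$
Here $C_j$ is non-degenerate on $F_j$, and the $\lambda_j\in S^*$ are non-zero and pairwise non-proportional. On a dense open subset of $M$ the decomposition is locally smooth.

**Proof:** Regard $t_s$ as a map $\mu_s\colon\mathrm{Sym}^2F\to F$. Choose $s$ for which it has maximal rank, and put $F'=\operatorname{im}\mu_s$. Then $t_s$ is non-degenerate on $F'$, and it vanishes if one argument lies in $F_0=F'^\perp$.

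Let $\Omega(s,r)=0$. By maximality of the rank, $\mu_r(\ker\mu_s)\subset F'$. By Proposition 4.2(b), $\mu_r(\ker\mu_s)\perp F'$. So $\ker\mu_s\subset\ker\mu_r$. It follows that $t_r$ is also supported on $F'$, and that $\mu_r=Z\mu_s$ for an operator $Z$ on $F'$. By Proposition 4.2(b), $Z$ is symmetric.

Thus $Z$ belongs to the space $\mathcal A$ of symmetric operators on $F'$ satisfying $t_s(Zu,v,w)=t_s(u,Zv,w)$. Any two such operators commute, because
$$t_s(ZZ'u,v,w)=t_s(u,Zv,Z'w)=t_s(Z'Zu,v,w).$$
So $\mathcal A$ is a commutative algebra spanned by orthogonal projectors, and these split $t_s$ into a direct sum.

We have shown that $t_r\in\mathcal A\,t_s$ for $r\in s^\perp$. Take $s'\in s^\perp$ close to $s$ and not proportional to it. Then $t_{s'}$ is obtained from $t_s$ by an invertible element of $\mathcal A$, so it has the same rank and the same algebra. Hence $t_r\in\mathcal A\,t_s$ for all $r\in s^\perp+s'^\perp=S$. Collecting the summands with proportional covectors gives the decomposition.

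In any open set, choose a point where $(\dim F',m)$ is lexicographically maximal. Fix general $s$ and $r$. Near this point $F'$ is a smooth bundle, and the operator $Z$ with $\mu_r=Z\mu_s$ has exactly $m$ eigenvalues. Its eigenspaces are the $F_j$, so they are smooth. ∎

### 4.4. Integration

**Proof of Theorem 1.5(2):** In Steps 1–3 we work on the dense open set of Lemma 4.3.

**Step 1:** We show that $M$ is locally a product.

Let $j\ge1$, and take sections $u$ of $F_j$ and $v$ of $F_j^\perp$. Polarizing Proposition 4.2(a) gives $(D_{sw}t_s)(u,u,v)=0$. Differentiating the identity $t_s(u,u,v)=0$, we then obtain
$$\lambda_j(s)\,C_j(u,u,D_{sw}v)=0.$$
So $D_{sw}v\perp F_j$ whenever $\lambda_j(s)\neq0$, and by linearity for all $s$. Thus $D$ preserves the decomposition of $F$.

The torsion (4.1) is a direct sum over the subbundles $S\otimes F_j$. Hence all sums of these subbundles are integrable. By (4.2), the component of $\omega_x$ on each of them is closed, so it descends to the corresponding factor. Therefore $M$ is locally a product of 5-symplectic manifolds. The factor $S\otimes F_0$ has $t=0$ and is flat by Theorem 1.6(1). It is an $M_P$ with $P$ quadratic.

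We may now assume that $t=\lambda\otimes C$, with $\lambda$ and $C$ nowhere zero.

**Step 2:** We show that the line spanned by $\lambda$ is constant.

At a given point, fix $w,u\in F$ and put $Y(r,s)=(D_{rw}t_s)(u,u,u)$. By Proposition 4.2(a), the symmetric part of $Y$ is a multiple of $\lambda\otimes\lambda$. Every Lagrangian plane meets $\ker\lambda$. So by Proposition 4.2(c), the skew part of $Y$ vanishes on all Lagrangian planes, and it equals $\chi(w,u)\,\Omega$ for a scalar $\chi(w,u)$.

For $s\in\ker\lambda$ we have $Y(r,s)=(\partial_{rw}\lambda)(s)\,C(u,u,u)$. It follows that
$$\chi(w,u)=\ell(w)\,C(u,u,u),\qquad(\partial_{rw}\lambda)(s)=\ell(w)\,\Omega(r,s)\quad(s\in\ker\lambda),$$
for a linear form $\ell$.

By (4.2), the closed 3-form $\Theta=d(\Omega\otimes(\,,))$ equals $4\,t\wedge\Omega$. Evaluate $d\Theta=0$ on $s_1u,\dots,s_4u$, using the connection $D$. The terms containing the torsion add up to $|C(u,u)|^2$ times an $\mathrm{Sp}(S)$-invariant quadratic function of $\lambda$ with values in $\Lambda^4S^*$. Every such function is zero. The remaining terms give a non-zero multiple of $\chi(u,u)\,\Omega\wedge\Omega$.

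Hence $\ell(u)C(u,u,u)=0$ for all $u$, so $\ell=0$. Thus all derivatives of $\lambda$ are proportional to $\lambda$.

**Step 3:** We find the coordinates.

After applying an element of $\mathrm U(2)\subset\mathrm{Sp}(S)$ and rescaling $C$, we have $\lambda=e^3$. Regard $e^0,\dots,e^3$ as $F$-valued 1-forms on $M$. Let $\theta=C(e^3,\cdot)$, a 1-form with values in symmetric endomorphisms of $F$. Formula (4.1) reads
$$De^\alpha=\theta\wedge e^\alpha\quad(\alpha=1,2,3),\qquad De^0=-\theta\wedge e^0-2C(e^1,e^2).$$

The curvature $\mathcal F$ of the connection $D-\theta$ satisfies $\mathcal F\wedge e^\alpha=0$ for $\alpha=1,2,3$. So each entry of $\mathcal F$ lies in the ideal generated by the components of $e^\alpha$, for each of these three values of $\alpha$. A 2-form with this property is zero.

In a parallel frame for $D-\theta$ we therefore have $e^1=da$, $e^2=db$ and $e^3=dz$. Let $G$ be the matrix of the metric of $F$ in this frame, and let $c$ be the trilinear form $2C$. Then $dG=c(dz,\cdot,\cdot)$. So $G$ and $c$ depend only on $z$. The form $\vartheta=Ge^0$ satisfies
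$$d\vartheta=-c(da,db,\cdot).$$
Applying $d$ once more shows that $c$ is constant. Hence $G$ is the Hessian of a cubic polynomial $P$, and $\vartheta=dw-c(a,db,\cdot)$ for suitable functions $w$. This is the manifold $M_P$.

**Step 4:** Let $o$ be an arbitrary point, and let $o_i\to o$ be points of the dense open set. The germ of $M$ at $o_i$ is the germ at the origin of a product of manifolds $M_P^\gamma$. We can take $\gamma\in\mathrm U(2)$ and $P=\frac12|z|^2+P_3$, where $P_3$ is a homogeneous cubic bounded in terms of $|t(o_i)|$.

Pass to a subsequence along which the dimensions of the factors are constant, and the data $\gamma$, $P_3$ and the orthonormal frames converge. The limiting product has at the origin the same tensors $\omega_x,R,\nabla X,\nabla^2X$ as $M$ has at $o$. By Proposition 2.5, the two germs are isomorphic. ∎

## 5. Compact examples

**Proof of Theorem 1.6(3):** Embed $H$ in a non-degenerate quadratic space $\hat H$ of dimension $k+1$, and choose a rational structure in which $q$ is diagonal. Let $V$ be the Clifford algebra of $\hat H$, with its invariant trace form $(\,,)$. By [KSV, Sections 3.2 and 3.3], the forms $\omega_x(u,v)=(xu,v)$ make $V$ a $(k+1)$-symplectic space, and the map $x\mapsto\omega_x$ is $\mathrm{Spin}(\hat H)$-equivariant. Define $\mu\colon\Lambda^2V\to\hat H$ by $q(x,\mu(u,v))=\omega_x(u,v)$.

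Fix a rational vector $\lambda\in V$. For $s\in V$, define $B_s\in\operatorname{End}\hat H$ by
$$q(B_sx,y)=\omega_x(y\lambda,s)=(xy\lambda,s).$$
The symmetric part of this bilinear form is $(\lambda,s)\,q$, so $B_s\in\mathbb R\oplus\mathfrak{so}(\hat H)$. By equivariance, there are operators $A_s\in\operatorname{End}V$, depending linearly and rationally on $s$, such that
$$\omega_x(A_su,v)+\omega_x(u,A_sv)=-\omega_{B_sx}(u,v).$$

Let $\mathfrak n=U_1\oplus U_2\oplus Z_1\oplus Z_2$ be the sum of four copies of $V$. Make it a two-step nilpotent Lie algebra whose only non-zero brackets are
$$[u,u']=\mu(u,u')\lambda\in Z_2,\qquad[s,u]=A_su\in Z_1\qquad(u,u'\in U_1,\ s\in U_2).$$
Let $\tilde\omega_x$ be the 2-form which pairs $U_i$ with $Z_i$ by $\omega_x$. Its rank is twice that of $\omega_x$. The only non-trivial cocycle condition is the one for a triple $(u,u',s)$. It reads
$$\omega_x(\mu(u,u')\lambda,s)+\omega_x(u,A_su')+\omega_x(A_su,u')=0,$$
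and it holds by the choice of $A_s$. By Malcev's theorem, the corresponding Lie group has a compact quotient $M$. The forms $\tilde\omega_x$, for $x\in H$, make $M$ a $k$-symplectic manifold.

It remains to choose $\lambda$ so that $M$ is not flat. Take orthonormal vectors $y_1,\dots,y_5\in\hat H_{\mathbb C}$, the first four in $H_{\mathbb C}$. The operator $\tilde\omega_{y_1}^{-1}\tilde\omega_{y_2}\tilde\omega_{y_3}^{-1}\tilde\omega_{y_4}$ acts on each copy of $V_{\mathbb C}$ as the self-adjoint involution $y_1y_2y_3y_4$. Let $V^\pm$ be its eigenspaces. If $M$ were flat, the sum of the four copies of $V^+$ would be a subalgebra of $\mathfrak n_{\mathbb C}$.

The vectors $y_1,\dots,y_4$ exchange $V^+$ and $V^-$, while $y_5$ preserves them. So $\omega_{y_5}$ is non-degenerate on $V^+$, and there are $u,u'\in V^+$ such that $m=\mu(u,u')$ is non-zero. The vector $m$ is orthogonal to $y_1,\dots,y_4$. Hence it preserves $V^\pm$ and anticommutes with $y_1$. It therefore acts non-trivially on both eigenspaces. For $\lambda$ outside a proper subspace we get $[u,u']=m\lambda\notin V^+$, so $M$ is not flat. ∎

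**Remark 5.1:** These examples exist also when $q$ has signature $(3,k-3)$. The metric attached to a positive triple is then indefinite. So the positivity of $g$ in Theorem 1.5 cannot be replaced by a condition on the signature of $q$.

## References

[ACG] Apostolov, V., Calderbank, D. M. J., Gauduchon, P., *The geometry of weakly self-dual Kähler surfaces*, Compositio Math. 135 (2003), 279–322.

[CFG] Cecotti, S., Ferrara, S., Girardello, L., *Geometry of type II superstrings and the moduli of superconformal field theories*, Internat. J. Modern Phys. A 4 (1989), 2475–2529.

[CMMS] Cortés, V., Mayer, C., Mohaupt, T., Saueressig, F., *Special geometry of Euclidean supersymmetry I: vector multiplets*, J. High Energy Phys. 03 (2004), 028.

[F] Freed, D. S., *Special Kähler manifolds*, Comm. Math. Phys. 203 (1999), 31–52.

[Hi1] Hitchin, N. J., *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987), 59–126.

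[Hi2] Hitchin, N. J., *Hypersymplectic quotients*, Acta Acad. Sci. Tauriensis 124, supplement (1990), 169–180.

[JV] Jardim, M., Verbitsky, M., *Trihyperkähler reduction and instanton bundles on $\mathbb{CP}^3$*, Compositio Math. 150 (2014), 1836–1868.

[KSV] Kurnosov, N., Soldatenkov, A., Verbitsky, M., *Kuga–Satake construction and cohomology of hyperkähler manifolds*, arXiv:1703.07477.

[Lu] Lu, Z., *A note on special Kähler manifolds*, Math. Ann. 313 (1999), 711–713.

[MS] Moroianu, A., Semmelmann, U., *Clifford structures on Riemannian manifolds*, Adv. Math. 228 (2011), 940–967.

[NP] Nurowski, P., Przanowski, M., *A four-dimensional example of a Ricci flat metric admitting almost-Kähler non-Kähler structure*, Classical Quantum Gravity 16 (1999), L9–L13.

[Sa] Salamon, S., *Quaternionic Kähler manifolds*, Invent. Math. 67 (1982), 143–171.

[Se] Sekigawa, K., *On some compact Einstein almost Kähler manifolds*, J. Math. Soc. Japan 39 (1987), 677–684.

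[SV] Soldatenkov, A., Verbitsky, M., *$k$-symplectic structures and absolutely trianalytic subvarieties in hyperkähler manifolds*, J. Geom. Phys. 92 (2015), 147–156.
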